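\documentclass[12pt,letterpaper]{article}
\usepackage{amssymb, amsmath, amsthm, esint}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\bcal}{\mathcal{B}}
\newcommand*{\hcal}{\mathcal{H}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\Om}{\Omega}
\newcommand*{\dOm}{\partial\Omega}
\newcommand*{\Be}{B^0_{1,1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\LIP}{LIP}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{A short proof of the extension theorems for functions of bounded
variation\thanks{{\it Keywords\,}: BV, Besov, trace, extension, metric measure
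space, co-dimension $1$ Hausdorff measure, cut-off function.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Mal\'y, Shanmugalingam and Snipes on
extending boundary data to functions of bounded variation in a bounded domain
$\Om$ of a doubling metric measure space. Data in $L^1(\dOm)$ are extended
boundedly, and data in the Besov class $\Be(\dOm)$ boundedly and linearly. Both
results come from one cut-off lemma and dominated convergence. The proof does
not use Ahlfors regularity of $\dOm$, but only that $\dOm$ has finite
co-dimension~$1$ Hausdorff measure.
\end{abstract}

\section{Overview}
To pose a Dirichlet problem in the class $BV(\Om)$ of functions of bounded
variation, one needs to know which functions on $\dOm$ are attained as boundary
values. For Euclidean Lipschitz domains, Gagliardo~\cite{Gag} showed that all
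integrable functions are attained, and Peetre~\cite{Pee} showed that the
extension into $W^{1,1}$ cannot be chosen both bounded and linear.
Mironescu~\cite{Mir} gave a short proof of Gagliardo's theorem in the half-space.

In metric measure spaces, traces of BV functions were constructed by Lahti and
Shanmugalingam~\cite{LS}. The extension problem was solved by Mal\'y,
Shanmugalingam and Snipes~\cite{MSS} for bounded domains whose boundary is
Ahlfors regular of co-dimension~$1$, that is,
\begin{equation}\label{eq:ahlfors}
 \hcal(B(z,r)\cap\dOm)\approx\frac{\mu(B(z,r))}{r}
 \qquad\text{for } z\in\dOm,\ 0<r\le\diam(\Om).
\end{equation}
They extend Besov data by means of a Whitney cover, estimate that extension on
layers near the boundary, and glue such extensions together to reach $L^1$
data. Whitney covers and regularity of the boundary measure also underlie the
later extension theorems in~\cite{Maly,Chi}.

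The purpose of this note is to prove the two main theorems of~\cite{MSS} with
no Whitney cover, partition of unity, layer estimate or Lebesgue
differentiation theorem. In the statements, $(X,d,\mu)$ is a complete metric
space with a doubling measure, $C_D$ is the doubling constant, $\hcal$ is the
co-dimension~$1$ Hausdorff measure, and $T$ is the trace defined
in~\eqref{eq:trace}. The existence of the trace is part of each assertion.

\begin{theorem}\label{thm:main1}
Let $\Om\subset X$ be a bounded open set with $\hcal(\dOm)<\infty$. There is a
linear operator $E:\Be(\dOm)\to BV(\Om)$ such that, for every $f\in\Be(\dOm)$,
\[
 TEf=f\quad\hcal\text{-a.e.\ on }\dOm
 \qquad\text{and}\qquad
 \|Ef\|_{BV(\Om)}\le 2C_D^2\,\|f\|_{\Be(\dOm)}.
\]
\end{theorem}

\begin{theorem}\label{thm:main2}
Let $\Om\subset X$ be a bounded open set with $\hcal(\dOm)<\infty$. There is a
(nonlinear) operator $\Ext:L^1(\dOm)\to BV(\Om)$ such that, for every
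$f\in L^1(\dOm)$,
\[
 T\Ext f=f\quad\hcal\text{-a.e.\ on }\dOm
 \qquad\text{and}\qquad
 \|\Ext f\|_{BV(\Om)}\le 4C_D^2\,\|f\|_{L^1(\dOm)}.
\]
\end{theorem}

\begin{remark}
Since $\dOm$ is compact, \eqref{eq:ahlfors} implies $\hcal(\dOm)<\infty$. So
these statements contain Theorems~1.1 and~1.2 of~\cite{MSS}. As there, it
follows that the trace class of $BV(\Om)$ is $L^1(\dOm)$ whenever the trace
theorem of~\cite{LS} applies. In the July 2016 version of~\cite{MSS}, the
identification of the trace also compares $\mu(B(z,r)\cap\Om)$ with
$\mu(B(z,r))$. No such measure density condition is needed here.
\end{remark}

We write $f=\sum_k g_k$ with $g_k$ Lipschitz, and take the extension to be
$\sum_k\psi_kg_k$, where the $\psi_k$ are cut-off functions concentrated very
near $\dOm$. This scheme is Gagliardo's; see also~\cite{Mir}. In the half-space
the trace of the sum can be read off from the continuity of the trace operator,
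but in our setting there need not be a trace operator on $BV(\Om)$ at all. The
observation that replaces it is that, for a thin enough cut-off, \emph{every}
average of $|\psi_kg_k|$ over a set $B(z,r)\cap\Om$ is at most $|g_k(z)|$ plus
an error as small as we please. The trace can then be computed term by term.

Two further ingredients are borrowed. Building a cut-off from an almost optimal
Hausdorff cover is the classical way of estimating capacity or perimeter by
Hausdorff measure; see~\cite{EG,Sch}. The positivity of
$\inf_{z\in\dOm}\mu(B(z,r)\cap\Om)$ was used in place of measure density by
Lahti, Li and Wang~\cite{LLW}, to approximate a BV function without changing
its boundary values.

\subsection{Notation and definitions}
Balls are open, each ball $B$ comes with a center and a radius $\rad(B)$, and
$\lambda B$ is the concentric ball of radius $\lambda\rad(B)$. The measure $\mu$
is \emph{doubling} if $0<\mu(2B)\le C_D\,\mu(B)<\infty$ for all balls $B$. The
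symbol $\fint$ denotes an integral average.

We write $\LIP(g)$ for the Lipschitz constant of $g:X\to\RR$, and
\[
 \|g\|_*:=\sup_X|g|+\LIP(g),\qquad
 \Lip g(x):=\limsup_{y\to x}\frac{|g(y)-g(x)|}{d(y,x)},
\]
with $\Lip g=0$ at isolated points. The norm of $BV(\Om)$ is
$\|u\|_{L^1(\Om)}+\|Du\|(\Om)$. Here $\|Du\|(\Om)$ is the infimum of
$\liminf_i\int_\Om\rho_i\,d\mu$ over all sequences of locally Lipschitz
functions $u_i\to u$ in $L^1(\Om)$ and upper gradients $\rho_i$ of $u_i$. If
$u$ is locally Lipschitz, then $\Lip u$ is an upper gradient of
$u$~\cite{HKST}, and hence
\begin{equation}\label{eq:BV}
 \|u\|_{BV(\Om)}\le\int_\Om\bigl(|u|+\Lip u\bigr)\,d\mu .
\end{equation}
This is all that the proofs need to know about BV.

The \emph{co-dimension $1$ Hausdorff measure} is the Borel measure
\[
 \hcal(A):=\sup_{t>0}\ \inf\biggl\{\sum_i\frac{\mu(B_i)}{\rad(B_i)}\,:\,
 A\subset\bigcup_iB_i,\ \rad(B_i)<t\biggr\}.
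\]
We put $\nu(A):=\hcal(A\cap\dOm)$, and write $\|f\|_1$ for the norm of
$L^1(\dOm):=L^1(\nu)$. For a fixed $R>0$, the \emph{Besov class} $\Be(\dOm)$
consists of those $f$ for which $\|f\|_{\Be(\dOm)}:=\|f\|_1+[f]$ is finite, where
\[
 [f]:=\int_0^R\int_{\dOm}\fint_{B(x,t)}|f(y)-f(x)|\,d\nu(y)\,d\nu(x)\,\frac{dt}{t}.
\]
A function $u$ on $\Om$ has \emph{trace} $Tu(z)\in\RR$ at $z\in\dOm$ if
\begin{equation}\label{eq:trace}
 \lim_{r\to0^+}\fint_{B(z,r)\cap\Om}|u-Tu(z)|\,d\mu=0 .
\end{equation}

\subsection{Standing assumptions}
From now on $X$ is complete, $\mu$ is a doubling Borel regular measure, and
$\Om$ is a bounded open set with $0<\hcal(\dOm)<\infty$. (If $\hcal(\dOm)=0$,
there is nothing to prove.) Closed bounded subsets of such a space are
compact~\cite{HKST}, so $\dOm$ is compact.

We use the following fact twice. If $K$ is compact and a measure $\sigma$ is
positive on every ball centered in $K$, then
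\begin{equation}\label{eq:positive}
 \inf_{z\in K}\sigma(B(z,r))>0\qquad\text{for each }r>0 .
\end{equation}
Indeed, finitely many balls of radius $r/2$ centered in $K$ cover $K$, and
every $B(z,r)$ with $z\in K$ contains one of them.

\section{Linear extension of Besov data: proof of Theorem~\ref{thm:main1}}
The first two subsections serve both theorems. A reader interested only in
$L^1$ data may skip the third.

\subsection{Cut-off functions from a Hausdorff cover}
\begin{lemma}\label{lem:cutoff}
For each $\eps>0$ there is a Lipschitz function $\psi=\psi_\eps:X\to[0,1]$,
equal to $1$ on $\dOm$ and to $0$ where $\dist(\cdot,\dOm)\ge\eps$, such that
\begin{align}
 \int_\Om\bigl(|\psi g|+\Lip(\psi g)\bigr)\,d\mu
   &\le C_D^2\|g\|_1+\eps\|g\|_*,\label{eq:energy}\\
 \fint_{B(z,r)\cap\Om}|\psi g|\,d\mu
   &\le|g(z)|+\eps\|g\|_*\label{eq:average}
\end{align}
for all bounded Lipschitz functions $g$ on $X$, all $z\in\dOm$ and all $r>0$.
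\end{lemma}
\begin{proof}
Let $0<t<\eps/3$. Split $\dOm$ into disjoint nonempty Borel sets
$A_1,\dots,A_N$ of diameter less than $t$. By the definition of $\hcal$, we can
cover $A_j$ by a family $\bcal_j$ of balls of radii less than $t$, each meeting
$A_j$, with
\[
 \sum_{B\in\bcal_j}\frac{\mu(B)}{\rad(B)}\le\hcal(A_j)+\frac tN .
\]
Discard all but finitely many of the balls, so that those remaining still cover
the compact set $\dOm$, and set
\[
 \psi(x):=\max_{j}\ \max_{B\in\bcal_j}\Bigl(1-\frac{\dist(x,B)}{\rad(B)}\Bigr)_+ .
\]
The function associated with $B$ is $1/\rad(B)$-Lipschitz, equals $1$ on $B$,
and vanishes outside $2B$. Hence $\psi=1$ on $\dOm$, $\psi=0$ where
$\dist(\cdot,\dOm)\ge3t$, and
\begin{equation}\label{eq:psi}
 \int_X\psi\,d\mu\le C_D\,t\,\bigl(\hcal(\dOm)+t\bigr),\qquad
 \Lip\psi\le\sum_j\sum_{B\in\bcal_j}\frac{\chi_{3B}}{\rad(B)} .
\end{equation}
We show that $\psi$ works once $t$ is small, independently of $g$. By
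homogeneity we may assume that $\|g\|_*=1$.

Let $m_j:=\inf_{A_j}|g|\le1$. If $B\in\bcal_j$, then each point of $3B$ is
within $5t$ of each point of $A_j$, so $|g|\le m_j+5t$ on $3B$. Therefore
\begin{align*}
 \int_X|g|\Lip\psi\,d\mu
 &\le C_D^2\sum_{j=1}^N(m_j+5t)\Bigl(\hcal(A_j)+\frac tN\Bigr)\\
 &\le C_D^2\bigl(\|g\|_1+5t\,\hcal(\dOm)+t+5t^2\bigr).
\end{align*}
The product rule gives $|\psi g|+\Lip(\psi g)\le\psi+|g|\Lip\psi$. Together
with~\eqref{eq:psi}, this proves~\eqref{eq:energy} for small $t$.

If $r\le\eps$, then \eqref{eq:average} holds because $|g|\le|g(z)|+\eps$ on
$B(z,r)$. If $r>\eps$, then the left side of~\eqref{eq:average} is at most
\[
 \int_X\psi\,d\mu\Big/\inf_{w\in\dOm}\mu(B(w,\eps)\cap\Om).
\]
The denominator does not depend on $t$. It is positive by~\eqref{eq:positive},
since balls centered on $\dOm$ meet $\Om$ in nonempty open sets.
By~\eqref{eq:psi}, the quotient is less than $\eps$ for small $t$.
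\end{proof}

\subsection{Extension of a series, and its trace}
Fix one function $\psi_\eps$ for each $\eps>0$.

\begin{proposition}\label{prop:series}
Let $g_k$ be bounded Lipschitz functions on $X$, and let $\eps_k>0$ tend to $0$.
Suppose that
\[
 M:=\sum_{k=1}^\infty\bigl(C_D^2\|g_k\|_1+\eps_k\|g_k\|_*\bigr)<\infty .
\]
Then $F:=\sum_k\psi_{\eps_k}g_k$ is locally Lipschitz in $\Om$,
$\|F\|_{BV(\Om)}\le M$, and $TF=\sum_kg_k$ $\hcal$-a.e.\ on $\dOm$.
\end{proposition}
\begin{proof}
Since $\eps_k\to0$, the sum defining $F$ is locally finite in $\Om$. So $F$ is
locally Lipschitz there, and \eqref{eq:BV} and \eqref{eq:energy} give
$\|F\|_{BV(\Om)}\le M$.

Since $\sum_k\|g_k\|_1<\infty$, we have $\sum_k|g_k(z)|<\infty$ for
$\hcal$-a.e.\ $z\in\dOm$. For such $z$,
\[
 \fint_{B(z,r)\cap\Om}\Bigl|F-\sum_kg_k(z)\Bigr|\,d\mu
 \le\sum_k\fint_{B(z,r)\cap\Om}\bigl|\psi_{\eps_k}g_k-g_k(z)\bigr|\,d\mu .
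\]
The $k$th term on the right tends to $0$ with $r$, because $\psi_{\eps_k}g_k$ is
continuous and equals $g_k(z)$ at $z$. By~\eqref{eq:average} it is at most
$2|g_k(z)|+\eps_k\|g_k\|_*$ for every $r$, and these bounds are summable. By
dominated convergence, the whole sum tends to $0$.
\end{proof}

\subsection{Writing a Besov function as a series}
To obtain a linear extension, we need the $g_k$ to depend linearly on $f$ and
the $\eps_k$ not to depend on $f$. Averages over balls provide this.

\begin{lemma}\label{lem:smoothing}
There are linear maps $P_k$, $k\ge1$, from $L^1(\dOm)$ to the bounded Lipschitz
functions on $X$, and constants $L_k\ge1$, such that for all $f\in L^1(\dOm)$,
\[
 \|P_kf\|_*\le L_k\|f\|_1
 \qquad\text{and}\qquad
 \sum_{k=1}^\infty\|P_kf-f\|_1\le[f].
\]
\end{lemma}
\begin{proof}
Let $S\subset\dOm$ be the support of $\nu$; it is compact and has full measure.
Put $t_k:=Re^{-k}$ and $v_k:=\inf_{z\in S}\nu(B(z,t_k))$, which is positive
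by~\eqref{eq:positive}. For $x\in X$ define
\[
 P_kf(x):=\int_{t_k}^{t_{k-1}}Q(x,t)\,\frac{dt}{t},
 \qquad\text{where}\quad
 Q(x,t):=\frac{\int_{B(x,t)}f\,d\nu}{\max\{\nu(B(x,t)),v_k\}}.
\]
Note that $\int_{t_k}^{t_{k-1}}dt/t=1$. For $x\in S$ and $t\ge t_k$, the number
$Q(x,t)$ is the average of $f$ over $B(x,t)$, so
\[
 |P_kf(x)-f(x)|\le\int_{t_k}^{t_{k-1}}\fint_{B(x,t)}|f(y)-f(x)|\,d\nu(y)\,\frac{dt}{t}.
\]
Integrating in $x$ and summing over $k$ gives the second inequality.

For the first, we have $|P_kf|\le\|f\|_1/v_k$. Given $x,y\in X$, let $D_t$ be
the symmetric difference of $B(x,t)$ and $B(y,t)$. The numerators of $Q(x,t)$
and $Q(y,t)$ differ by at most $\int_{D_t}|f|\,d\nu$, and the denominators by
at most $\nu(D_t)$. Hence
\[
 |Q(x,t)-Q(y,t)|\le\int_{D_t}h\,d\nu,
 \qquad\text{where}\quad h:=\frac{|f|}{v_k}+\frac{\|f\|_1}{v_k^2}.
\]
A point $w$ belongs to $D_t$ only when $t$ lies between $d(x,w)$ and $d(y,w)$,
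that is, in an interval of length at most $d(x,y)$. By Tonelli's theorem,
\[
 |P_kf(x)-P_kf(y)|\le\frac{d(x,y)}{t_k}\int h\,d\nu
 =\frac{d(x,y)}{t_k}\Bigl(\frac1{v_k}+\frac{\hcal(\dOm)}{v_k^2}\Bigr)\|f\|_1 .
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Put $P_0:=0$, $L_0:=0$ and $\eps_k:=2^{-k}/(L_k+L_{k-1})$. For $f\in\Be(\dOm)$
let
\[
 g_k:=P_kf-P_{k-1}f,\qquad Ef:=\sum_{k=1}^\infty\psi_{\eps_k}g_k .
\]
The $\eps_k$ do not depend on $f$, so $E$ is linear. By
Lemma~\ref{lem:smoothing}, $\sum_kg_k=f$ in $L^1(\dOm)$, and
\[
 \sum_k\|g_k\|_1\le\|f\|_1+2[f],\qquad\sum_k\eps_k\|g_k\|_*\le\|f\|_1 .
\]
Thus Proposition~\ref{prop:series} applies with $M\le2C_D^2(\|f\|_1+[f])$.
\end{proof}

\section{Extension of $L^1$ data: proof of Theorem~\ref{thm:main2}}
Here we let both $g_k$ and $\eps_k$ depend on $f$. We use the standard fact
that bounded Lipschitz functions are dense in $L^1$ of a finite Borel measure
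on a metric space.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Set $\Ext0:=0$. For $f\ne0$, put $f_0:=0$ and choose bounded Lipschitz
functions $f_k$ on $X$ with $\|f_k-f\|_1\le2^{-k}\|f\|_1$ for $k\ge1$. The
functions $g_k:=f_k-f_{k-1}$ satisfy $\sum_kg_k=f$ in $L^1(\dOm)$ and
$\sum_k\|g_k\|_1\le3\|f\|_1$. Choose $\eps_k\in(0,1/k)$ with
$\eps_k\|g_k\|_*\le2^{-k}\|f\|_1$, and set
\[
 \Ext f:=\sum_{k=1}^\infty\psi_{\eps_k}g_k .
\]
Proposition~\ref{prop:series} applies with
$M\le(3C_D^2+1)\|f\|_1\le4C_D^2\|f\|_1$.
\end{proof}

\subsection{Concluding discussion}
Both extensions are locally Lipschitz in $\Om$, and the estimates were proved
for the right side of~\eqref{eq:BV}. So, as in~\cite{MSS}, the operators are
also bounded into the Newtonian space $N^{1,1}(\Om)$. The one remaining
hypothesis on the boundary cannot simply be dropped from
Theorem~\ref{thm:main2}, as the next example shows.

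\begin{example}
In the Euclidean plane, where $\hcal$ is comparable to length, let
\[
 \Om:=(0,2)^2\setminus\bigcup_{n\ge1}\bigl(\{1/n\}\times(0,1]\bigr),
 \qquad f:=\chi_{\{0\}\times(0,1)}\in L^1(\dOm).
\]
Suppose that $u\in BV(\Om)$ has trace $f$. Then $u$ has zero trace on the right
side of each rectangle $(\frac1{m+1},\frac1m)\times(0,1)$. Integrating along
horizontal segments and summing over $m\ge n$ gives
\[
 \int_{(0,1/n)\times(0,1)}|u|\,dx\le n^{-2}\|Du\|(\Om).
\]
For $n\ge4$, Fubini's theorem then yields
\[
 \int_{1/4}^{3/4}\fint_{B((0,s),1/n)\cap\Om}|u|\,dx\,ds
 \le\frac{2n^2}{\pi}\cdot\frac2n\cdot n^{-2}\|Du\|(\Om),
\]
which tends to $0$. But the inner averages tend to $1$ for almost every $s$,
contradicting Fatou's lemma. Hence $f$ has no BV extension.
\end{example}

\begin{thebibliography}{99}
\bibitem{Chi} A.~Y. Chikalov, \emph{Traces of Besov spaces to regular subsets
of metric measure spaces: the limiting case}, arXiv:2606.29396.

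\bibitem{EG} L.~C. Evans and R.~F. Gariepy, \emph{Measure Theory and Fine
Properties of Functions}, CRC Press, 1992.

\bibitem{Gag} E. Gagliardo, \emph{Caratterizzazioni delle tracce sulla
frontiera relative ad alcune classi di funzioni in $n$ variabili},
Rend. Sem. Mat. Univ. Padova \textbf{27} (1957), 284--305.

\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam and J.~T. Tyson,
\emph{Sobolev Spaces on Metric Measure Spaces: An Approach Based on Upper
Gradients}, Cambridge University Press, 2015.

\bibitem{LLW} P. Lahti, X. Li and Z. Wang, \emph{Traces of Newton--Sobolev,
Haj\l asz--Sobolev, and BV functions on metric spaces}, arXiv:1911.00533.

\bibitem{LS} P. Lahti and N. Shanmugalingam, \emph{Trace theorems for functions
of bounded variation in metric spaces}, J. Funct. Anal. \textbf{274} (2018),
2754--2791.

\bibitem{Maly} L. Mal\'y, \emph{Trace and extension theorems for Sobolev-type
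functions in metric spaces}, arXiv:1704.06344.

\bibitem{MSS} L. Mal\'y, N. Shanmugalingam and M. Snipes, \emph{Trace and
extension theorems for functions of bounded variation}, Ann. Sc. Norm. Super.
Pisa Cl. Sci. (5) \textbf{18} (2018), 313--341; arXiv:1511.04503.

\bibitem{Mir} P. Mironescu, \emph{Note on Gagliardo's theorem
``$\operatorname{tr}W^{1,1}=L^1$''}, 2015, hal-01131162.

\bibitem{Pee} J. Peetre, \emph{A counterexample connected with Gagliardo's
trace theorem}, Comment. Math. Special Issue \textbf{2} (1979), 277--282.

\bibitem{Sch} T. Schmidt, \emph{Strict interior approximation of sets of finite
perimeter and functions of bounded variation}, Proc. Amer. Math. Soc.
\textbf{143} (2015), 2069--2084.
\end{thebibliography}
\end{document}
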